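\documentclass[aps,pra,amsmath,amssymb,twocolumn]{revtex4}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ent}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}
\title{Two-axis countertwisting of mixed collective states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the two-axis countertwisting dynamics of $n$ spin $s$ particles in identical mixed states, for large $n$ and through the time of best squeezing. The mean spin and the transverse variances are obtained in closed form, with rigorous error estimates. For two-level atoms of polarization $P$ the squeezing parameter reaches $\xi^2=\kappa(P)/(nP^4)$ whenever $nP^2\gg1$, where $\kappa$ is an explicit function increasing from $3.55$ to $3.91$. No permutation invariant unitary operation improves on this by more than a constant factor.
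\end{abstract}

\maketitle

\section{Introduction}
When all atoms in a sample couple to each other in the same way, their dynamics is governed by the collective spin $\vec J=\sum_i\vec S_i$, and the total spin quantum number $j$ is conserved. A prominent example is the two-axis countertwisting Hamiltonian of Kitagawa and Ueda \cite{KU},
\begin{equation}\label{eq:H}
 H=\frac{\chi}{2i}\left(J_+^2-J_-^2\right)=\chi\left(J_xJ_y+J_yJ_x\right),
\end{equation}
with $\chi>0$ and $\hbar=1$, which reduces the noise in $J_y$ of a sample polarized along $z$. For $n$ spin $s$ particles the resulting gain in Ramsey spectroscopy is measured by \cite{Wineland}
\begin{equation}\label{eq:xi}
 \xi^2=2sn\,\Delta J_y^2/\av{J_z}^2,
\end{equation}
which is unity for a coherent spin state.

Real samples are not perfectly polarized. Wesenberg and M{\o}lmer \cite{WM} considered two-level atoms which are each in the state
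\begin{equation}\label{eq:rho1}
 \rho_1=p\,|{\uparrow}\rangle\langle{\uparrow}|+(1-p)\,|{\downarrow}\rangle\langle{\downarrow}|,
\end{equation}
with polarization $P=2p-1>0$. They found the exact populations of the collective states $|j,m\rangle$ and used them to predict that countertwisting reduces the ratio $\xi_R=\xi(t)/\xi(0)$ to
\begin{equation}\label{eq:WM}
 \xi_R\approx s_0^{-1}\left[1+2(1-p)\log s_0\right],\qquad s_0=e^{n\chi t}.
\end{equation}
This prediction is of first order in $1-p$. It also relies on the Holstein-Primakoff approximation, which fails before the squeezing reaches its optimum. It therefore leaves open how strongly a mixed sample can be squeezed.

Even for pure states the optimum has, to our knowledge, only been found numerically or by uncontrolled approximations. Kitagawa and Ueda reported a limiting variance of $\frac12$ \cite{KU}. Truncated moment equations \cite{AL,KW} explain the Heisenberg scaling $\xi^2\propto1/n$, with the estimate $e/(2n)$ in Ref.~\cite{KW}, whereas a geometric argument based on the classical separatrix gives $4/n$ \cite{MDP}. The spectrum of $H$ admits a Bethe ansatz solution \cite{PZD}, but current work on the squeezing still combines the Holstein-Primakoff approximation with numerical calculations \cite{recent}. Mixed initial states have also been discussed for easy-plane magnets, where the effective dynamics is one-axis twisting \cite{Block}.

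In this paper we determine the leading asymptotic behavior of the countertwisted sample, through the optimum and for any single particle state with a nonzero mean spin. The main result is given in Eqs.~\eqref{eq:resy}--\eqref{eq:G}. It shows that Heisenberg scaling survives at every fixed polarization, and it provides the exact prefactor, also for pure states.

In section \ref{sec:moments} we locate the populated collective states. In section \ref{sec:fixedj} we solve the operator equations of motion for definite $j$, and in section \ref{sec:mixed} we combine the solutions for a mixed state. Section \ref{sec:half} gives the optimal squeezing of spin $\frac12$ particles and a bound for all permutation invariant unitary operations. Section \ref{sec:more} deals with $s>\frac12$.

\section{\label{sec:moments}Moments of the collective spin operators}
Let the initial state be $\rho_1^{\otimes n}$, where $\rho_1$ is a spin $s$ density matrix with $\av{\vec S}=(0,0,\mu)$ and $\mu>0$. We write
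\begin{equation}
 a=\av{S_x^2},\quad b=\av{S_y^2},\quad \av{S_xS_y}=c+\tfrac{i}{2}\mu ,
\end{equation}
and introduce the mean spin and a small parameter,
\begin{equation}
 j_c=n\mu,\qquad \epsilon=\sqrt n/j_c .
\end{equation}
For the state \eqref{eq:rho1} we have $\mu=P/2$, $a=b=\frac14$, $c=0$ and $\epsilon=2/(P\sqrt n)$.

We allow $\rho_1$ to depend on $n$, provided that $a,b\ge a_0$ for a fixed $a_0>0$. The letter $C$ and the symbol $O(\cdot)$ refer to constants which depend only on $s$, $a_0$ and two parameters $\sigma_0$ and $\delta$ introduced in section \ref{sec:mixed}. A further dependence on the order $r$ of a moment is understood. Note that $n^{-1/2}\le s\epsilon$.

Let each of $A_1,\dots,A_r$ be one of $J_x$, $J_y$ and $J_z-j_c$, and expand their product in single particle operators. A term has zero mean if some particle occurs in it exactly once. The terms in which every particle occurs twice give Wick's rule, and the rest involve at most $(r-1)/2$ different particles. This is the familiar argument for the quantum central limit theorem \cite{GvW}, and it yields
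\begin{equation}\label{eq:wick}
 \frac{\av{A_1\cdots A_r}}{n^{r/2}}=\sum_{\text{pairings}}\ \prod_{(i<k)}\frac{\av{A_iA_k}}{n}+O(n^{-1/2}).
\end{equation}
In particular, the commuting operators $J_x^2+J_y^2$ and $(J_z-j_c)^2$ have $r$th moments of order $n^r$. Writing $R=j+\frac12$, so that $R^2=\vec J^2+\frac14$, we obtain for $\epsilon\le1$
\begin{equation}\label{eq:Rmom}
 \av{R^2}=j_c^2[1+O(\epsilon^2)],\qquad \av{R^{2r}}\le Cj_c^{2r}.
\end{equation}

Now let $1\le\Lambda\le1/(2\epsilon)$. By Markov's inequality, the conditions $|m-j_c|\le\frac12\Lambda\sqrt n$ and $j(j+1)-m^2\le\Lambda^2n$ hold except with probability $O(\Lambda^{-2r})$. They imply $j+m\ge j_c$ and hence $j-m\le\Lambda^2n/j_c\le\frac12\Lambda\sqrt n$. The projector $\Pi$ on the states with
\begin{equation}\label{eq:window}
 |j-j_c|\le\Lambda\epsilon j_c,\qquad j-m\le\Lambda^2\epsilon^2j_c
\end{equation}
therefore satisfies
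\begin{equation}\label{eq:tail}
 \av{1-\Pi}=O(\Lambda^{-2r})\quad\text{for every } r .
\end{equation}
For two-level atoms this concentration is known from Refs.~\cite{WM,GK}.

We denote the operator norm by $\norm{A}$ and put $\norm{A}_\rho=\av{A^\dagger A}^{1/2}$. Suppose that $A$ commutes with $\vec J^2$ and has norm at most $f(R)$ in the subspace of given $j$. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{eq:split}
 \norm{A}_\rho\le\norm{A\Pi}+\av{f(R)^4}^{1/4}\av{1-\Pi}^{1/4}.
\end{equation}

\section{\label{sec:fixedj}Countertwisting of states with definite total spin}
\subsection{Equations of motion}
Consider one irreducible spin $j$ subspace. We use the scaled Heisenberg operators and time
\begin{equation}
 (x,y,z)=\vec J(t)/R,\qquad \tau=2\chi Rt,
\end{equation}
and mark initial values by a subscript $0$. With $h=1/R$ we have $[x,y]=ihz$ and its cyclic permutations, and $x^2+y^2+z^2=1-h^2/4$. Denoting $d/d\tau$ by a prime, we find from \eqref{eq:H}
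\begin{equation}\label{eq:euler}
 x'=\tfrac12\{x,z\},\quad y'=-\tfrac12\{y,z\},\quad z'=y^2-x^2 .
\end{equation}
These are the equations of an Euler top \cite{ORO}, and two classical reductions have exact operator versions.

First, $y''=\frac14\{\{y,z\},z\}+\frac12\{y,x^2\}-y^3$. Since $\{\{y,z\},z\}=2\{y,z^2\}-h^2y$, we obtain the closed equation
\begin{equation}\label{eq:duffing}
 y''=\left(1-\tfrac12h^2\right)y-2y^3 .
\end{equation}
Second, the operator $k=z+ix$ has the square $k^2=z^2-x^2+i\{x,z\}$, so that
\begin{equation}\label{eq:riccati}
 k'=\tfrac12\left(k^2-1\right)+\tfrac32y^2+\tfrac18h^2 .
\end{equation}
It is the raising operator for $y$, and it satisfies
\begin{equation}\label{eq:ladder}
 yk=k(y+h),\qquad \norm{k}\le1 .
\end{equation}

Let $\Pi_M$ project on the states with $l\equiv j-m\le M$, where $1\le M\le R$, and put $\eta=\sqrt{M/R}$. We shall solve the equations on these states for
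\begin{equation}\label{eq:interval}
 0\le\tau\le2\log(1/\eta).
\end{equation}
All constants in this section are absolute. For an operator, $A=O(f)$ will mean that $\norm{A\Pi_{M+r}}\le C_rf$ for each fixed $r\ge0$.

The operator $\zeta=1-z_0=(l+\frac12)/R$ obeys
\begin{equation}\label{eq:zeta}
 \zeta=\tfrac12\left(x_0^2+y_0^2\right)+\tfrac12\zeta^2+\tfrac18h^2 .
\end{equation}
Thus $\zeta$ and $h$ are $O(\eta^2)$, while $x_0$ and $y_0$ are $O(\eta)$. As none of these operators raises $l$ by more than one, the order of a product of them is the product of their orders.

\subsection{The squeezed component}
We compare $y$ with
\begin{equation}
 Y=e^{-\tau}y_0+\tfrac12\sinh\tau\;x_0y_0x_0+\tfrac14\left(e^{-\tau}-e^{-3\tau}\right)y_0^3 .
\end{equation}
Its size is $Y=O(g)$, where
\begin{equation}
 g(\tau)=\eta e^{-\tau}+\eta^3e^{\tau}.
\end{equation}
On the interval \eqref{eq:interval} we have $g\le2\eta$ and $\int g\,d\tau\le2\eta$.

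The difference $D=y-Y$ vanishes at $\tau=0$. Using \eqref{eq:zeta} and $\{y_0,x_0^2\}=2x_0y_0x_0+h^2y_0$, we also find
\begin{equation}
 D'(0)=\tfrac12\{y_0,\zeta\}-\tfrac12x_0y_0x_0-\tfrac12y_0^3=O(\eta^5).
\end{equation}
Since $Y''=Y-2e^{-3\tau}y_0^3$ and $Y-e^{-\tau}y_0=O(\eta^3e^\tau)$, the residual of $Y$ in \eqref{eq:duffing} is
\begin{align}
 Q&\equiv\left(1-\tfrac12h^2\right)Y-2Y^3-Y''\notag\\
  &=-\tfrac12h^2Y-2\left(Y^3-e^{-3\tau}y_0^3\right)=O(\eta^4e^\tau g).
\end{align}
The identity $y^3-Y^3=y^2D+yDY+DY^2$ now gives
\begin{equation}\label{eq:D}
 D''=\left(1-\tfrac12h^2-2y^2\right)D-2yDY-2DY^2+Q .
\end{equation}
Because $\norm{y}=1-h/2$, the operator multiplying $D$ in the first term has norm at most one. The nonlinearity therefore does not amplify errors faster than the linearized motion does.

Put $d_r(\tau)=\norm{D\,\Pi_{M+6r}}$ for $r=0,\dots,6$. As $Y$ raises $l$ by at most three, Eq.~\eqref{eq:D} implies
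\begin{equation}
 \norm{D''\Pi_{M+6r}}\le d_r+\phi_r,\quad \phi_r=Cg\left(d_{r+1}+\eta^4e^\tau\right),
\end{equation}
for $r\le5$. Integrating twice gives
\begin{equation*}
 d_r(\tau)\le C\eta^5\tau+\int_0^\tau(\tau-\tau_1)\left[d_r(\tau_1)+\phi_r(\tau_1)\right]d\tau_1 ,
\end{equation*}
and iteration of this inequality leads to
\begin{equation}
 d_r(\tau)\le C\eta^5\sinh\tau+\int_0^\tau\sinh(\tau-\tau_1)\,\phi_r(\tau_1)\,d\tau_1 .
\end{equation}
The maxima $\bar d_r$ of $e^{-\tau}d_r$ over \eqref{eq:interval} thus obey
\begin{equation}
 \bar d_r\le C\eta^5+C\eta\,\bar d_{r+1}.
\end{equation}
Starting from the trivial bound $\bar d_6\le C$, we conclude that $\bar d_1$ and $\bar d_0$ are at most $C\eta^5$. Dropping the terms of order $\eta^3e^{-\tau}$ from $Y$, we arrive at
\begin{equation}\label{eq:ysol}
 \left\lVert\left(y-e^{-\tau}y_0-\tfrac14e^\tau x_0y_0x_0\right)\Pi_M\right\rVert\le C\eta^2g(\tau).
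\end{equation}
The term $e^{-\tau}y_0$ is the Holstein-Primakoff solution, and it is the growing cubic term which terminates the squeezing.

From $y^2=yD+DY+Y^2$ we obtain in addition
\begin{equation}\label{eq:y2}
 \norm{y^2\Pi_M}\le C\eta^2
\end{equation}
throughout the interval \eqref{eq:interval}.

\subsection{The remaining components}
Without its last two terms, Eq.~\eqref{eq:riccati} is solved by the maps $f_\theta(k)=(k-\theta)(1-\theta k)^{-1}$, $0\le\theta<1$. For any operators $k$ and $\tilde k$ of norm at most one,
\begin{multline}\label{eq:mobius}
 f_\theta(k)-f_\theta(\tilde k)\\=(1-\theta^2)(1-\theta\tilde k)^{-1}(k-\tilde k)(1-\theta k)^{-1},
\end{multline}
as is seen by clearing the denominators. Moreover, $(1-\theta^2)\norm{(1-\theta\tilde k)^{-1}}\le2$.

Fix a time $T$ in \eqref{eq:interval} and a unit vector $\psi$ in the range of $\Pi_M$. Let $\theta=\tanh\frac12(T-\tau)$, so that $(1-\theta)^{-1}\le e^{T-\tau}$. Using \eqref{eq:mobius}, \eqref{eq:riccati} and $\partial_\theta f_\theta(k)=(k^2-1)(1-\theta k)^{-2}$, we find
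\begin{multline}\label{eq:df}
 \frac{d}{d\tau}f_\theta(k)=(1-\theta^2)(1-\theta k)^{-1}\\
 \times\left(\tfrac32y^2+\tfrac18h^2\right)\sum_{\nu=0}^\infty\theta^\nu k^\nu .
\end{multline}
According to \eqref{eq:ladder} and \eqref{eq:y2},
\begin{equation}
 \norm{y^2k^\nu\psi}\le\norm{(y+\nu h)^2\psi}\le C\eta^2+2\nu^2h^2 .
\end{equation}
Applied to $\psi$, the derivative \eqref{eq:df} therefore has norm at most $C(\eta^2e^{T-\tau}+h^2e^{3(T-\tau)})$. Integration from $0$ to $T$ gives, with $\theta_0=\tanh\frac12T$,
\begin{equation}\label{eq:step1}
 \norm{[k(T)-f_{\theta_0}(k_0)]\psi}\le C\left(\eta^2e^T+\eta^4e^{3T}\right).
\end{equation}

Next we replace $k_0$ by the unitary operator $Z(x_0/2)$, where
\begin{equation}
 Z(u)=\frac{1+iu}{1-iu}.
\end{equation}
The difference between them is
\begin{equation*}
 k_0-Z(\tfrac12x_0)=\left(1-\tfrac i2x_0\right)^{-1}\left(\tfrac12x_0^2-\zeta+\tfrac i2x_0\zeta\right).
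\end{equation*}
Each of the four products of two ladder operators $J_\pm$ is a weighted shift in $l$, with weights at most $2R(l+2)\le8R^2\zeta$. Hence $\norm{x_0^2\varphi}\le8\norm{\zeta\varphi}$ for every vector $\varphi$, and
\begin{equation}
 \norm{[k_0-Z(\tfrac12x_0)]\varphi}\le C\norm{\zeta\varphi}.
\end{equation}
From $[\zeta,k_0]=hy_0$ and \eqref{eq:ladder} it follows that
\begin{equation}
 [\zeta,k_0^\nu]=\nu h\,k_0^{\nu-1}\left[y_0+\tfrac12(\nu-1)h\right],
\end{equation}
so that $\norm{\zeta k_0^\nu\psi}\le C(\eta^2+\nu^2h^2)$. We insert this in \eqref{eq:mobius}, with $k=k_0$ and $\tilde k=Z(x_0/2)$, and sum the geometric series as before. The replacement is then seen to cost no more than the right-hand side of \eqref{eq:step1}.

Finally, $f_{\theta_0}(Z(u))=Z(e^Tu)$, and a rotation by $\pi$ about the $z$-axis reverses $x$ while it leaves $H$ and $\Pi_M$ unchanged. We have thus shown that, throughout \eqref{eq:interval},
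\begin{multline}\label{eq:ksol}
 \left\lVert\left[z\pm ix-Z\left(\pm\tfrac12e^\tau x_0\right)\right]\Pi_M\right\rVert\\
 \le C\left(\eta^2e^\tau+\eta^4e^{3\tau}\right).
\end{multline}
The state spreads along the great circle $y=0$, and the tangent of half the polar angle grows as $e^\tau$. This is an operator form of the classical picture of Ref.~\cite{MDP}, and an instance of the spreading of wave packets along unstable manifolds \cite{SVT}.

\section{\label{sec:mixed}Countertwisting of a product of mixed states}
\subsection{Combining the total spin subspaces}
We describe the progress of the squeezing by
\begin{equation}\label{eq:sigma}
 \sigma=\tfrac12\sqrt a\,\epsilon\,e^{\tau_c},\qquad \tau_c=2\chi j_ct .
\end{equation}
Fix $\sigma_0>0$ and $0<\delta<1$, and consider all $t\ge0$ for which $\sigma\le\sigma_0$. Then $e^{\tau_c}\le C/\epsilon$. We take $\epsilon$ sufficiently small and choose $\Lambda=\epsilon^{-\delta/5}$.

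Each $j$ in the window \eqref{eq:window} has its own scaled time $\tau$, but these times are almost equal. Indeed, $R/j_c=1+O(\Lambda\epsilon)$ and $\tau_c=O(\Lambda)$, so that
\begin{equation}\label{eq:sync}
 \tau-\tau_c=O(\Lambda^2\epsilon).
\end{equation}
We apply section \ref{sec:fixedj} with $M=\Lambda^2\epsilon^2j_c=\Lambda^2/\mu$. For small $\epsilon$ we have $1\le M\le R$ and $\frac12\Lambda\epsilon\le\eta\le2\Lambda\epsilon$, and $\tau$ lies in \eqref{eq:interval}.

Define, in terms of the initial spin operators,
\begin{equation}
 W=e^{-\tau_c}J_y+\frac{e^{\tau_c}}{4j_c^2}J_xJ_yJ_x,\qquad u=\frac{e^{\tau_c}}{2j_c}J_x ,
\end{equation}
and let $\Gamma=\sqrt n\,e^{-\tau_c}$. Then $Rg(\tau)\le C\Lambda^3\Gamma$. Replacing $(\tau,R)$ by $(\tau_c,j_c)$ changes each of the two terms approximating $y$ in \eqref{eq:ysol} by a relative amount $O(\Lambda^2\epsilon)$. Hence
\begin{equation}\label{eq:inW}
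 \norm{[J_y(t)-W]\Pi}\le C\Lambda^5\epsilon\,\Gamma .
\end{equation}
Since $|u\,dZ/du|\le1$, the same replacement changes $Z$ in \eqref{eq:ksol} by $O(\Lambda^2\epsilon)$, and
\begin{equation}\label{eq:inZ}
 \norm{[J_z(t)\pm iJ_x(t)-j_cZ(\pm u)]\Pi}\le C\Lambda^4\epsilon\,j_c .
\end{equation}

The states outside the window are controlled by \eqref{eq:split}. For both operators we may take $f=2R+j_c+CR^3/(\epsilon j_c^2)$, and then $\av{f^4}^{1/4}\le Cj_c/\epsilon$ by \eqref{eq:Rmom}. For a sufficiently large $r$, Eq.~\eqref{eq:tail} gives $\av{1-\Pi}^{1/4}\le C\epsilon^4$. The last term of \eqref{eq:split} is thus at most $C\epsilon^3j_c$, which in turn is at most $C\epsilon\Gamma$. Consequently,
\begin{gather}
 \norm{J_y(t)-W}_\rho\le C\epsilon^{1-\delta}\Gamma,\label{eq:W}\\
 \norm{J_z(t)\pm iJ_x(t)-j_cZ(\pm u)}_\rho\le C\epsilon^{1-\delta}j_c .\label{eq:Z}
\end{gather}
For Hermitian $A$ and $B$, both the means and the standard deviations differ by at most $\norm{A-B}_\rho$. It only remains to evaluate moments in the uncorrelated initial state.

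\subsection{Mean spin and variances}
With $\tilde J_\alpha=J_\alpha/\sqrt n$ we have
\begin{equation}
 W=\Gamma\Bigl(\tilde J_y+\frac{\sigma^2}{a}\tilde J_x\tilde J_y\tilde J_x\Bigr),\qquad \Gamma^2=\frac{a}{4\mu^2\sigma^2}.
\end{equation}
Put $v=c+i\mu/2$. Up to errors $O(\epsilon)$, Eq.~\eqref{eq:wick} gives $\av{W}/\Gamma=0$, $\av{\tilde J_y^2}=b$, and
\begin{align}
 \av{\{\tilde J_y,\tilde J_x\tilde J_y\tilde J_x\}}&=2ab+(v+\bar v)^2\notag\\
 &=2ab+4c^2,\\
 \av{(\tilde J_x\tilde J_y\tilde J_x)^2}&=3a^2b+2a\left(v^2+4|v|^2+\bar v^2\right)\notag\\
 &=3a^2b+a\left(12c^2+\mu^2\right).
\end{align}
In the sixth moment, three pairings join the two factors $\tilde J_y$ to each other, and twelve join them to factors $\tilde J_x$. All the contributions to $\Delta W^2$ are nonnegative, and the first is $b\Gamma^2\ge a_0\Gamma^2$. The error in \eqref{eq:W} is therefore a small relative error.

The observable $u=\sigma J_x/\sqrt{na}$ is a sum of independent, identically distributed, bounded variables. By the Berry-Esseen theorem \cite{Feller}, its distribution function is uniformly within $O(n^{-1/2})$ of that of a centered Gaussian with variance $\sigma^2$. The same accuracy holds for the mean of any fixed function of bounded variation. We apply this to $\mathrm{Re}\,Z=(1-u^2)/(1+u^2)$, to $\mathrm{Im}\,Z=2u/(1+u^2)$, and to $(\mathrm{Im}\,Z)^2=-u\,d(\mathrm{Re}\,Z)/du$.

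Collecting the results, we have proved the following. \emph{As $\epsilon\to0$, uniformly in $\rho_1$ and in all $t\ge0$ with $\sigma\le\sigma_0$,}
\begin{align}
 \Delta J_y^2&=V(\sigma)\left[1+O(\epsilon^{1-\delta})\right],\label{eq:resy}\\
 \av{J_z}&=j_c\left[F(\sigma)+O(\epsilon^{1-\delta})\right],\label{eq:resz}\\
 \Delta J_x^2&=j_c^2\left[G(\sigma)+O(\epsilon^{1-\delta})\right],\label{eq:resx}
\end{align}
\emph{where $\sigma$ is given by \eqref{eq:sigma}, and}
\begin{align}
 V&=\frac{ab}{4\mu^2}\Bigl(\frac1{\sigma^2}+2+3\sigma^2\Bigr)+\frac{c^2}{\mu^2}\left(1+3\sigma^2\right)+\frac{\sigma^2}{4},\label{eq:V}\\
 F&=\frac{\sqrt{2\pi}}{\sigma}\,e^{1/(2\sigma^2)}\erfc\Bigl(\frac1{\sqrt2\,\sigma}\Bigr)-1,\label{eq:F}\\
 G&=-\sigma\,dF/d\sigma=1+F-(1-F)/\sigma^2 .\label{eq:G}
\end{align}
The contrast $F$ decreases from $1$ to $-1$ as $\sigma$ grows. Since $\sigma_0$ is arbitrary, the solution follows the sample well past the equator on its first passage between the poles.

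\section{\label{sec:half}Optimal squeezing of spin $\frac12$ particles}
\subsection{Two-axis countertwisting}
For the state \eqref{eq:rho1} the condition $\epsilon\to0$ reads $nP^2\to\infty$, and
\begin{gather}
 \sigma^2=\frac{e^{2nP\chi t}}{4nP^2},\\
 V=\frac{\sigma^{-2}+2+(3+4P^2)\sigma^2}{16P^2}.\label{eq:Vhalf}
\end{gather}
Wherever $F$ is bounded away from zero we obtain, to leading order,
\begin{equation}\label{eq:xiR}
 \xi_R=s_0^{-P}\,\frac{\sqrt{1+2\sigma^2+(3+4P^2)\sigma^4}}{|F(\sigma)|}.
\end{equation}
For $\sigma\ll1$ this is $s_0^{-(2p-1)}$, whose expansion to first order in $1-p$ is the result \eqref{eq:WM} of Ref.~\cite{WM}. The second factor describes the saturation of the squeezing.

In the following, minima over time refer to $\sigma\le\sigma_0$ for any fixed $\sigma_0\ge3$, and $\sim$ means that the ratio tends to one as $nP^2\to\infty$. Minimizing \eqref{eq:Vhalf} gives
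\begin{equation}\label{eq:Vmin}
 \min_t\Delta J_y^2\sim\frac{1+\sqrt{3+4P^2}}{8P^2}.
\end{equation}
For a pure state the limiting variance is thus $(1+\sqrt7)/8\approx0.456$, rather than $\frac12$.

Equations \eqref{eq:resy} and \eqref{eq:resz} determine $1/(nP^4\xi^2)$ with an absolute error which vanishes uniformly in time, and the initial value $\sigma=\epsilon/4$ tends to zero. We may therefore optimize the limiting expression, and we find
\begin{gather}
 \min_t\xi^2\sim\frac{\kappa(P)}{nP^4},\label{eq:best}\\
 \kappa(P)=\min_{\sigma>0}\frac{\sigma^{-2}+2+(3+4P^2)\sigma^2}{4F(\sigma)^2}.\label{eq:kappa}
\end{gather}
The choice $\sigma^2=\frac15$, for which $F=0.7308$, shows that $\kappa<4$ for all $P$. Since $|F|\le1$, any minimizer $\sigma_*$ then lies between $\frac14$ and $3$, inside the range considered. The value \eqref{eq:best} is attained asymptotically at the time
\begin{equation}\label{eq:time}
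 \chi t_*=\frac{\log(4\sigma_*^2nP^2)}{2nP}.
\end{equation}

The function $\kappa$ is increasing. Evaluating \eqref{eq:kappa} with tabulated values of the error function gives $\kappa(0)\approx3.55$ with $4\sigma_*^2\approx0.85$, and $\kappa(1)\approx3.91$ with $4\sigma_*^2\approx0.72$. Imperfect preparation thus leaves the scaling with $n$ intact, and its cost is very nearly a factor $P^{-4}$.

At $P=1$, the geometric estimate $4/n$ of Ref.~\cite{MDP} is seen to be about $2\%$ too high. For a pure state, Eq.~\eqref{eq:resx} also gives the quantum Fisher information for rotations about $x$, $4\Delta J_x^2\sim n^2G(\sigma)$ at fixed $\sigma$. Its peak value is $0.639\,n^2$. Reference \cite{KW} found $0.73\,n^2$ in the Gaussian approximation and $0.67\,n^2$ numerically for finite samples.

\subsection{Other collective interactions}
One may ask whether another interaction could avoid the factor $P^{-4}$. Let $U$ be any unitary operator which commutes with the permutations of the atoms. This includes the evolution under every time-dependent collective Hamiltonian, for any duration. By Schur-Weyl duality, $U$ acts as a unitary $U_j$ on each spin $j$ multiplet and does not affect the degeneracy label.

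The state $\rho_1^{\otimes n}$ is a function of $J_z$. The value $j$ occurs with a probability $p_j$, and the state of the multiplet has eigenvalues proportional to $q^l$, where $q=(1-p)/p$ and $l=0,\dots,2j$ \cite{WM}. Its entropy $\ent_j$ is conserved by $U_j$. Denote the final variance of $J_y$ in this multiplet by $V_j$, and the final mean of $J_z$ by $RF_j$. The uncertainty relation and $\Delta J_x^2\le R^2$ give
\begin{equation}\label{eq:robertson}
 V_j\ge F_j^2/4 .
\end{equation}

For a second bound we adapt the proof of the entropic uncertainty relation by Frank and Lieb \cite{FL}. Let $w_m$ be the final distribution of $J_y$ in the multiplet, and let $\ent_y$ be its Shannon entropy. We use the Gibbs inequality $\ent(\rho)+\tr\rho A\le\log\tr e^A$ with $A=\log w_{J_y}+\lambda J_z/R$, followed by the Golden-Thompson inequality $\tr e^{A_1+A_2}\le\tr e^{A_1}e^{A_2}$. This gives
\begin{equation}\label{eq:GT}
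 \ent_j-\ent_y+\lambda F_j\le\log\sum_mw_m\langle m|e^{\lambda J_z/R}|m\rangle ,
\end{equation}
where $|m\rangle$ are eigenstates of $J_y$, and vanishing $w_m$ are treated by continuity.

In this basis $J_z/R$ is tridiagonal, with zero diagonal and with entries of modulus at most $\frac12$. Counting closed paths in the power series, we find
\begin{equation}
 \langle m|e^{\lambda J_z/R}|m\rangle\le\sum_{\nu=0}^\infty\frac{(\lambda/2)^{2\nu}}{(\nu!)^2}\le e^{\lambda^2/4}.
\end{equation}
With $\lambda=2F_j$, Eq.~\eqref{eq:GT} becomes $\ent_y\ge\ent_j+F_j^2$.

Adding to $m$ an independent variable which is uniform on a unit interval gives a density with entropy $\ent_y$ and variance $V_j+\frac1{12}$. Since a Gaussian maximizes the entropy at given variance,
\begin{equation}
 V_j\ge\frac{e^{2\ent_j+2F_j^2}}{2\pi e}-\frac1{12}\ge\Bigl(\frac{e^{2\ent_j}}{2\pi e}-\frac1{12}\Bigr)e^{2F_j^2}.
\end{equation}
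Using $e^{2F_j^2}\ge2eF_j^2$ and \eqref{eq:robertson}, we obtain $V_j\ge\gamma(\ent_j)F_j^2$, where
\begin{equation}\label{eq:gamma}
 \gamma(\ent)=\max\Bigl\{\frac14,\ \frac{e^{2\ent}}{\pi}-\frac e6\Bigr\}.
\end{equation}
This function satisfies $e^{2\ent}/9\le\gamma\le e^{2\ent}/\pi$. The total variance is at least $\sum_jp_jV_j$, so the Cauchy-Schwarz inequality gives, for every $n$ and $U$,
\begin{equation}\label{eq:finite}
 \xi^2\ge n\Bigl[\sum_j\frac{p_jR^2}{\gamma(\ent_j)}\Bigr]^{-1}.
\end{equation}

To evaluate the sum for $nP^2\to\infty$, let
\begin{equation}
 \ent(q)=-\log(1-q)-\frac{q\log q}{1-q}
\end{equation}
be the entropy of the untruncated geometric distribution. We have $1/P\le e^{\ent(q)}\le e/P$. The lower bound holds because the sum of the squared probabilities is $P$, and the upper bound follows from $-q\log q\le1-q$ and $1-q\ge P$.

The quotient and remainder of a geometric variable on division by $2R$ are independent, so $\ent_j=\ent(q)-\ent(q^{2R})$. For $j\ge j_c/2$ we have $q^{2R}\le e^{-nP^2/2}$, and hence $\gamma(\ent_j)\sim\gamma(\ent(q))$ uniformly. By \eqref{eq:Rmom}, these terms contribute at most $[1+o(1)]j_c^2/\gamma(\ent(q))$ to the sum.

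For the other terms we use that $e^{-\ent_j}$ is at most the largest eigenvalue of the multiplet state, which obeys
\begin{equation*}
 \frac{1-q}{1-q^{2R}}\le1-q+\frac1{2R}\le2P+\frac1{2R}.
\end{equation*}
For $j<j_c/2$ this gives $R^2/\gamma(\ent_j)\le CP^2j_c^2\le Cj_c^2/\gamma(\ent(q))$. The total probability of these $j$ tends to zero by \eqref{eq:tail}, so they are negligible. Every permutation invariant unitary operation therefore obeys
\begin{equation}\label{eq:bound}
 \xi^2\ge[1-o(1)]\frac{4\gamma(\ent(q))}{nP^2}\ge[1-o(1)]\frac{4}{9nP^4}.
\end{equation}

Countertwisting is thus asymptotically within a factor of nine of the best such operation at every polarization. The comparison is much closer for $P\to0$. There $e^{\ent(q)}\sim e/(2P)$, and the first bound in \eqref{eq:bound} becomes $e^2/(\pi nP^4)\approx2.35/(nP^4)$, against $3.55/(nP^4)$ for countertwisting.

This determines how much polarization is needed to surpass a coherent spin state. Let $P=\beta n^{-1/4}$ with $\beta$ fixed and $n$ large. Countertwisting reaches $\xi<1$ if $\beta>\kappa(0)^{1/4}\approx1.37$, while no permutation invariant unitary operation does so if $\beta<(e^2/\pi)^{1/4}\approx1.24$.

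\section{\label{sec:more}Higher single particle spins}
For $s>\frac12$, Ref.~\cite{WM} gives the collective populations by a recursion, and in closed form for thermal states. Sections \ref{sec:moments}--\ref{sec:mixed} need neither the populations nor a diagonal $\rho_1$, and they show that the state enters the result only through $\mu$, $a$, $b$ and $c$. For a fixed $\rho_1$ with $\mu>0$, the relation $ab\ge\mu^2/4$ ensures that $a$ and $b$ are positive. Hence
\begin{equation}
 \min_t\xi^2\sim\frac{2s}{n\mu^2}\min_{0<\sigma\le\sigma_0}\frac{V(\sigma)}{F(\sigma)^2},
\end{equation}
and every single particle state with a nonzero mean spin leads to Heisenberg scaling.

When $c=0$ we may define an effective polarization
\begin{equation}
 P=\frac{\mu}{2\sqrt{ab}}\le1 .
\end{equation}
Then \eqref{eq:V} takes the form \eqref{eq:Vhalf}, the minimal variance is again \eqref{eq:Vmin}, and
\begin{equation}\label{eq:bests}
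 \min_t\xi^2\sim\frac{s\,\kappa(P)}{2n\mu^2P^2}.
\end{equation}
The ratio $a/b$ affects only the time at which this value is reached.

As an example, an optically pumped sample with arbitrary populations $p_{m_s}$ and no coherences has $c=0$ and
\begin{equation}
 \mu=\sum_{m_s}m_sp_{m_s},\qquad P=\frac{\mu}{s(s+1)-\sum_{m_s}m_s^2p_{m_s}} .
\end{equation}
Its optimal squeezing is thus fixed by the first two moments of the populations.

\section{Summary}
We have obtained the mean spin and the transverse variances of a large countertwisted sample in closed form, for any spin and any single particle state with a nonzero mean spin. For two-level atoms the best squeezing is $\kappa(P)/(nP^4)$, and this dependence on both $n$ and $P$ is optimal among permutation invariant unitary operations.

The solution covers the first passage of the sample between the poles, without decoherence during the interaction. Later revivals are constrained only by the bound \eqref{eq:bound}, whose constant we do not claim to be sharp.

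\begin{thebibliography}{99}
\bibitem{KU} M. Kitagawa and M. Ueda, Phys. Rev. A \textbf{47}, 5138 (1993).
\bibitem{Wineland} D. J. Wineland, J. J. Bollinger, W. M. Itano, and D. J. Heinzen, Phys. Rev. A \textbf{50}, 67 (1994).
\bibitem{WM} J. Wesenberg and K. M{\o}lmer, Phys. Rev. A \textbf{65}, 062304 (2002); arXiv:quant-ph/0201043.
\bibitem{AL} A. Andr\'e and M. D. Lukin, Phys. Rev. A \textbf{65}, 053819 (2002).
\bibitem{KW} D. Kajtoch and E. Witkowska, Phys. Rev. A \textbf{92}, 013623 (2015); arXiv:1505.04002.
\bibitem{MDP} M. H. Mu\~noz-Arias, I. H. Deutsch, and P. M. Poggi, PRX Quantum \textbf{4}, 020314 (2023); arXiv:2211.01250.
\bibitem{PZD} F. Pan, Y.-Z. Zhang, and J. P. Draayer, Ann. Phys. \textbf{376}, 182 (2017); arXiv:1609.05581.
\bibitem{recent} See, e.g., \emph{Optical two-axis counter-twisting in spinor Bose-Einstein condensates}, arXiv:2612.14946.
\bibitem{Block} M. Block \emph{et al.}, Nat. Phys. \textbf{20}, 1575 (2024); arXiv:2301.09636.
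\bibitem{GvW} N. Giri and W. von Waldenfels, Z. Wahrsch. Verw. Gebiete \textbf{42}, 129 (1978).
\bibitem{GK} M. Gu\c{t}\u{a} and J. Kahn, Phys. Rev. A \textbf{73}, 052108 (2006).
\bibitem{ORO} T. Opatrn\'y, L. Richterek, and M. Opatrn\'y, arXiv:1708.07764.
\bibitem{SVT} R. Schubert, R. O. Vallejos, and F. Toscano, J. Phys. A \textbf{45}, 215307 (2012).
\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. (Wiley, New York, 1971), Chap. XVI.
\bibitem{FL} R. L. Frank and E. H. Lieb, Ann. Henri Poincar\'e \textbf{13}, 1711 (2012).
\end{thebibliography}

\end{document}
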